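# A short proof of the thick isotopy criterion for Heegaard splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iguchi proved that the space of Heegaard splittings of an irreducible 3-manifold has finitely generated fundamental group if and only if the splitting has the thick isotopy property. We give a direct proof that uses no normalization of surfaces and no analysis of generic isotopies. It also removes the irreducibility hypothesis.

## 1. The theorem

Let $M$ be a closed connected orientable Riemannian 3-manifold with a Heegaard surface $\Sigma$. Following Johnson and McCullough [JM], let
$$\mathcal H=\mathrm{Diff}(M)/\mathrm{Diff}(M,\Sigma)$$
be the space of images of $\Sigma$ under diffeomorphisms of $M$, with the $C^\infty$ topology.

Call $S\in\mathcal H$ *$(C,\delta)$-thick* if $\mathrm{Area}(S)<C$ and $S$ has no compressing disc $D$ with $\operatorname{diam}\partial D\le\delta$. The splitting has the *thick isotopy property* if there are $C,\delta>0$ such that every element of $\pi_1(\mathcal H,\Sigma)$ is represented by a loop of $(C,\delta)$-thick surfaces.

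**Theorem.** *The group $\pi_1(\mathcal H,\Sigma)$ is finitely generated if and only if $(M,\Sigma)$ has the thick isotopy property.*

### Previous work

For irreducible $M$ this is the main theorem of Iguchi [Ig, Theorem 1.1]. (That paper goes on to verify the property for certain splittings by min-max theory. This separate result is not treated here.) Iguchi's proof, the only one I know, rests on three lemmas of Colding, Gabai and Ketover [CGK, Lemmas 3.2, 3.4, 3.6]:

1. An isotopy of bounded area can be approximated by a generic isotopy of bounded weight with respect to a triangulation.
2. There are finitely many classes of "crudely almost normal" surfaces of bounded weight.
3. A generic thick isotopy can be converted into a sequence of such surfaces, related by elementary moves and by pinching off spheres.

The third lemma is a case analysis of four kinds of non-transverse moment, with three subcases for saddles. To obtain a statement about $\pi_1$, one must also follow the homotopy class of the loop through these modifications.

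### What is new

The proof below uses none of these lemmas, and it allows $M$ to be reducible. It has two ideas.

* **Record only a filling graph.** A thick surface meets a fine net of spheres in a graph with one component that fills the surface. The rest of the surface is a system of discs in a handlebody, so its position does not matter. Nothing has to be normalized or pinched.
* **Use two nets alternately.** We hold one net still while we move the other. A single averaging estimate lets us pass between them, so no tangency is ever examined.

The plan of bounding intersection numbers by area and then mapping a finite graph to $\mathcal H$ comes from [CGK, Ig]. Covering the parameter space by open sets on which transversality holds is a device I take from Hatcher [H3].

### Standard input

We use Sard's theorem, the area formula, isotopy extension, and the following classical fact. Throughout, "simply connected" includes "path connected".

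**Fact.** *The following spaces are simply connected.*

* (a) *The space of systems of disjoint proper arcs in a 2-disc that agree with a given system near the boundary and join the same pairs of endpoints.*
* (b) *The space of systems of disjoint proper discs in a handlebody that agree with a given system near the boundary.*

Part (a) is a standard form of Smale's theorem [S]. Part (b) is due to Hatcher and Ivanov [H1, H2, Iv]. For one disc, connectedness is the innermost circle argument, and the vanishing of $\pi_1$ is stated in [H3, Theorem 1(a)]. For several discs, cut along one at a time. Input of this kind is also implicit in the earlier proof, where normal isotopies and pinches must determine paths in $\mathcal H$ up to homotopy.

If $\Sigma$ is a sphere, then $\mathcal H\simeq\mathbb{RP}^3$ [JM, Theorem 3], so $\pi_1\mathcal H$ is finite. In Sections 2 and 3 we assume that $\Sigma$ has positive genus.

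## 2. Nets and skeleta

A *net* is a finite union $Z\subset M$ of smooth 2-spheres in general position such that

$(*)$ each sphere contains at least two double circles, and the union of its double circles is connected.

Thus the triple points cut the double circles into arcs, called *edges*, and the double circles cut the spheres into discs, called *faces*. A surface is *transverse* to $Z$ if it is transverse to the spheres and the double circles and misses the triple points.

A connected graph in $S\in\mathcal H$ *fills* $S$ if its complementary regions are open discs. Such a graph carries $\pi_1S\ne1$, so any two filling graphs meet.

A *skeleton* of $S$ in $Z$ is a component $\Lambda$ of $S\cap Z$ that fills $S$ and along which $S$ is transverse to $Z$. We require nothing of the other components. A skeleton is unique if it exists. It is a 4-valent graph, with vertices on the edges of $Z$ joined by arcs in the faces.

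Near a skeleton $\Lambda$, choose a vector field transverse to $S$ and tangent to every sphere. Its flow identifies a neighbourhood of $\Lambda$ with $R\times[-1,1]$, where $R$ is a regular neighbourhood of $\Lambda$ in $S$. In these coordinates
$$S=R\times\{0\},\qquad Z=\Lambda\times[-1,1].\tag{1}$$
The graph of any function $R\to(-1,1)$ is transverse to $Z$. In particular, every surface near $S$ has a skeleton, lying vertically over $\Lambda$.

Let $\mathcal U_L(Z)\subset\mathcal H$ be the open set of surfaces that have a skeleton in $Z$ with at most $L$ vertices.

**Lemma 1.** *The set $\mathcal U_L(Z)$ has finitely many components, and each is simply connected.*

*Proof.* The *type* of a surface records how many vertices its skeleton has on each edge of $Z$, and how the arcs pair these vertices in each face. Only finitely many types occur in $\mathcal U_L(Z)$, and the type is locally constant by (1).

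Fix $S$ with skeleton $\Lambda$. Let $S_x$ be a smooth family of surfaces of the same type, with skeleta $\Lambda_x$, where $x$ ranges over a point or a circle. It suffices to deform this family, within the type, to the constant family $S$. We do so one dimension at a time, continuously in $x$.

*Vertices.* On each edge of $Z$, move the vertices of $\Lambda_x$ linearly to those of $\Lambda$. Extend this motion to ambient isotopies preserving every sphere. Near each vertex, $S_x$ is now the graph, in the coordinates (1), of a function $h_x$ vanishing at that vertex. Flatten it through the functions $(1-s\chi)h_x$, $0\le s\le1$, where $\chi$ is a cutoff function with small support that equals $1$ near the vertex.

*Arcs.* Now $\Lambda_x$ agrees with $\Lambda$ near the edges of $Z$. By Fact (a), we can move the arcs of $\Lambda_x$ to those of $\Lambda$ inside each face. Again extend to ambient isotopies preserving every sphere. Then $\Lambda_x=\Lambda$, and near $\Lambda$ the surface $S_x$ is the graph of a function vanishing on $\Lambda$. Flatten it as before.

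*Discs.* After shrinking the product neighbourhood, every $S_x$ agrees with $S$ near $R\times[-1,1]$. Let $X$ be the closure of the complement of this product. It consists of the two handlebodies bounded by $S$, joined by one 1-handle for each disc of $S\setminus R$. Hence $X$ is a handlebody. Since $\Lambda$ fills $S_x$, the intersection $S_x\cap X$ is a system of discs, and it agrees with $S\cap X$ near $\partial X$. Fact (b) deforms these systems to $S\cap X$. Throughout this deformation $\Lambda$ remains a skeleton. ∎

Now fix $C,\delta>0$, and write *thick* for $(C,\delta)$-thick. A net is *fine* if some of its spheres bound balls of diameter less than $\delta$ whose interiors cover $M$.

**Lemma 2.** *A thick surface $S$ transverse to a fine net $Z$ has a skeleton in $Z$.*

*Proof.* Let $Q$ be one of the covering balls.

First, every circle of $S\cap\partial Q$ bounds a disc in $S$. Otherwise, among the circles essential in $S$, take one, $c$, that is innermost on $\partial Q$. It bounds a disc in $\partial Q$ whose interior meets $S$ only in inessential circles. Remove these by the usual surgeries along innermost discs of $S$. The result is a compressing disc with boundary $c\subset Q$, contrary to thickness.

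Second, the discs in $S$ bounded by these circles cover $S\cap Q$. Indeed, they are nested or disjoint, so their complement $S^\circ$ in $S$ is connected. It misses $\partial Q$, so it lies inside or outside $Q$. As a Heegaard surface of positive genus, $S$ has a compressing disc, and we can isotope its boundary into $S^\circ$. By thickness, $S^\circ$ must lie outside $Q$.

Letting $Q$ vary, we obtain finitely many closed discs covering $S$. Let $D_1,\dots,D_m$ be those that are maximal under inclusion. As $S$ is not a sphere, two discs with disjoint boundaries are nested or disjoint. So whenever two of the $D_i$ meet, their boundaries meet. Since $S$ is connected, $\bigcup\partial D_i$ is connected.

Let $\Lambda$ be the component of $S\cap Z$ containing $\bigcup\partial D_i$. Each region of $S\setminus\Lambda$ lies in some $D_i$. There it is a bounded region of the connected plane graph $\Lambda\cap D_i$, so it is an open disc. ∎

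## 3. Two movable nets

**A fine net exists.** Cover $M$ by the interiors of finitely many smooth balls of diameter less than $\delta$, with boundary spheres in general position. By adding small spheres, assume that each sphere meets another.

We arrange $(*)$ for these spheres one at a time. On a sphere $F$, choose an embedded arc that crosses every double circle, transversally and away from the triple points. Add the boundary $F'$ of a thin ball around this arc. The circle $F\cap F'$ crosses every other double circle on $F$ and on $F'$, so both spheres satisfy $(*)$. Any other sphere $G$ gains only small circles that cross $F\cap G$. So if $G$ satisfied $(*)$, it still does.

**Parallel copies.** Write the spheres of this net as regular level sets $f_i^{-1}(0)$, $1\le i\le n$, of smooth functions on $M$ with $|\nabla f_i|\le1$. For $a\in\mathbb R^n$ and $\varepsilon>0$ put
$$Z_a=\bigcup_i f_i^{-1}(a_i),\qquad A=[-2\varepsilon,-\varepsilon]^n,\qquad B=[\varepsilon,2\varepsilon]^n.$$
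Fix $\varepsilon$ sufficiently small. Then at each point of $M$, the differentials $df_i$ with $|f_i|\le2\varepsilon$ are independent. Moreover $Z_a$, $Z_b$ and $Z_a\cup Z_b$ are fine nets for all $(a,b)\in A\times B$. To see $(*)$ for the union, note that on each sphere every double circle has been replaced by two parallel copies. The resulting graph is connected, because the original was connected and each circle crossed another.

Give $A$ and $B$ their uniform probability measures. Put $L=n^2C/\varepsilon^2$ and write $\mathcal U=\mathcal U_L$. Call $(a,b)$ *good* for $S$ if
$$S\in\mathcal U(Z_a)\cap\mathcal U(Z_b)\cap\mathcal U(Z_a\cup Z_b).$$

**Lemma 3.** *If $S$ is thick, the pairs that are good for $S$ have measure greater than $1/2$.*

*Proof.* By Sard's theorem, $S$ is transverse to $Z_a\cup Z_b$ for almost every $(a,b)$. By Lemma 2 it then has a skeleton in each of the three nets. Each skeleton has at most $w(a,b)$ vertices, where $w(a,b)$ counts the points of $S$ on the double circles of $Z_a\cup Z_b$.

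For $i<j$ and $y\in\mathbb R^2$, let $N_{ij}(y)$ count the points of $S$ where $(f_i,f_j)=y$. The area formula gives
$$\int_{\mathbb R^2}N_{ij}(y)\,dy=\int_S|df_i\wedge df_j|<C.$$
Now $w(a,b)$ is the sum, over $i<j$, of the values of $N_{ij}$ at the four points of $\{a_i,b_i\}\times\{a_j,b_j\}$. These points are uniformly distributed in four disjoint squares of area $\varepsilon^2$. So the mean of $w$ is at most $\binom n2C/\varepsilon^2<L/2$. By Markov's inequality, $w\le L$ on a set of measure greater than $1/2$. ∎

**Moving the surface instead of the nets.** Let $(\bar a,\bar b)$ be the centre of $A\times B$, and put $Z=Z_{\bar a}$ and $Z'=Z_{\bar b}$. There is a continuous family of diffeomorphisms $\phi_{a,b}$ of $M$ with
$$\phi_{\bar a,\bar b}=\mathrm{id},\qquad \phi_{a,b}(Z)=Z_a,\qquad \phi_{a,b}(Z')=Z_b.$$
Indeed, independence of the differentials and a partition of unity give a vector field $\xi$, linear in $(a-\bar a,b-\bar b)$, with $\xi f_i=a_i-\bar a_i$ on $f_i^{-1}[-2\varepsilon,-\varepsilon]$ and $\xi f_i=b_i-\bar b_i$ on $f_i^{-1}[\varepsilon,2\varepsilon]$. Take its time-one flow.

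Define
$$p:\mathcal H\times A\times B\to\mathcal H,\qquad p(S,a,b)=\phi_{a,b}^{-1}(S).$$
This map is homotopic to the projection, so it is a homotopy equivalence. By construction,
$$p(S,a,b)\in\mathcal U(Z)\iff S\in\mathcal U(Z_a),\qquad p(S,a,b)\in\mathcal U(Z')\iff S\in\mathcal U(Z_b).\tag{2}$$
Likewise, $(a,b)$ is good for $S$ exactly when $p(S,a,b)$ lies in the open set
$$\mathcal W=\mathcal U(Z)\cap\mathcal U(Z')\cap\mathcal U(Z\cup Z').$$

**Lemma 4.** *The set $\mathcal W$ has finitely many components.*

*Proof.* Let $S\in\mathcal U(Z\cup Z')$ have skeleton $\Lambda$. Any skeleton of $S$ in $Z$ or in $Z'$ meets $\Lambda$, and is therefore contained in it. So $S\in\mathcal W$ if and only if $\Lambda\cap Z$ and $\Lambda\cap Z'$ each have a component that fills $S$. By (1), this condition is locally constant. Thus $\mathcal W$ is a union of components of $\mathcal U(Z\cup Z')$, and Lemma 1 applies. ∎

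## 4. Proof of the theorem

**Finite generation implies the thick isotopy property.** Choose loops representing finitely many generators. Their surfaces form a compact subset of $\mathcal H$. Hence their areas are bounded, and there is $\delta>0$ such that any subset of diameter at most $\delta$ of one of these surfaces lies in a disc in that surface. So they are all $(C,\delta)$-thick for some $C$. Products of these loops and their inverses pass through the same surfaces.

**The thick isotopy property implies finite generation.** We may assume that the genus is positive. Apply Section 3 with the constants $C,\delta$ given by the property.

Say that $a\in A$ *suits* $S$ if the set of $b\in B$ for which $(a,b)$ is good for $S$ has measure greater than $1/2$. Then:

1. Every thick surface is suited by some $a$, by Lemma 3 and Fubini's theorem.
2. If $a$ suits $S$, it suits all nearby surfaces. Indeed, goodness is an open condition, so a compact set of good $b$'s of measure greater than $1/2$ remains good.
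3. If $a$ and $a'$ both suit $S$, then some $b$ makes both $(a,b)$ and $(a',b)$ good for $S$. This holds because two sets of measure greater than $1/2$ meet.

The surface $\Sigma$ is thick. Fix $a^*$ suiting $\Sigma$, and $b^*$ with $(a^*,b^*)$ good for $\Sigma$. Put $o=p(\Sigma,a^*,b^*)\in\mathcal W$. Then $p$ induces an isomorphism $\pi_1(\mathcal H,\Sigma)\cong\pi_1(\mathcal H,o)$.

Represent a given element of $\pi_1(\mathcal H,\Sigma)$ by a loop $S_t$ of thick surfaces. By properties 1 and 2, there are times $0=t_0<\dots<t_k=1$ and points $a^1,\dots,a^k\in A$ such that $a^j$ suits $S_t$ for all $t\in[t_{j-1},t_j]$. We can take $a^1=a^k=a^*$. For $0<j<k$, property 3 gives $b^j$ such that both $(a^j,b^j)$ and $(a^{j+1},b^j)$ are good for $S_{t_j}$. Put $b^0=b^k=b^*$.

Lift $S_t$, with pauses, to a loop in $\mathcal H\times A\times B$ by alternating the moves
$$(S_{t_{j-1}},a^j,b^{j-1})\longrightarrow(S_{t_j},a^j,b^j)\longrightarrow(S_{t_j},a^{j+1},b^j),$$
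omitting the second when $j=k$. The first move follows $S_t$ and changes $b$ linearly, with $a$ fixed. The second changes $a$ linearly, with the surface and $b$ fixed.

By (2), the map $p$ sends the first move into $\mathcal U(Z)$ and the second into $\mathcal U(Z')$. It sends all their endpoints into $\mathcal W$. Therefore *every element of $\pi_1(\mathcal H,o)$ is a product of paths with endpoints in $\mathcal W$, each lying in $\mathcal U(Z)$ or in $\mathcal U(Z')$.*

Choose one point in each component of $\mathcal W$, including $o$. By Lemma 4 there are finitely many chosen points. Whenever two of them lie in the same component of $\mathcal U(Z)$, join them by one path in that component. Do the same for $\mathcal U(Z')$. This defines a finite graph $\mathcal G$ with a map to $\mathcal H$.

Given a product of paths as above, insert at each junction a detour in $\mathcal W$ to the chosen point of its component and back. Each factor becomes a path between chosen points, still lying in $\mathcal U(Z)$ or in $\mathcal U(Z')$. By Lemma 1 it is homotopic, relative to its endpoints, to an edge of $\mathcal G$ or to a constant path. So $\pi_1(\mathcal G,o)\to\pi_1(\mathcal H,o)$ is onto, and $\pi_1(\mathcal H,\Sigma)$ is finitely generated. ∎
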